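# Which solitons can come from nowhere in the Sasa-Satsuma equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial-rogue waves that rise from a plane wave and then split into solitons are classified by their traces, among all admissible smooth solutions of the Sasa-Satsuma equation and for every background wavenumber. Earlier results concern one family of rational solutions at a single wavenumber. We prove that such a wave can exist only at the normalized wavenumber 1/2, that every soliton it leaves is the fundamental rational soliton, and that the number of these solitons is even. Every even number is attained by known rational solutions, so the classification is sharp. We further prove that the number of fundamental rational solitons is conserved modulo 2 when incoming solitons are present.

## I. Introduction

Rogue waves are localized excitations of a plane wave that fade into it in both time directions [1]. Some integrable equations also have solutions that fade only in the past, and turn into permanent localized waves in the future. Ohta and Yang found one in the Davey-Stewartson-II equation [2], and Zhao, Li and Ling found one in the Sasa-Satsuma equation [3].

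Yang and Yang [4] named these solutions partial-rogue waves. They studied a family of rational solutions of the Sasa-Satsuma equation that exists at the background wavenumber $\alpha=1/2$. They showed that partial-rogue waves occur in this family when a generalized Okamoto polynomial has roots on just one of the two coordinate axes, and that each such root yields a fundamental rational soliton. Roffelsen and Stokes [5] counted these roots at all orders, which settles the problem within that family. Wu and Zhang [6] gave related rational solutions of the multi-component Hirota equation. All of this work rests on explicit formulae. However, the Sasa-Satsuma equation has many other solitons on a plane wave [7–9], and most of its solutions are not rational. It was thus not known whether other solitons can be left behind, whether other backgrounds allow this, or whether a soliton can be created alone.

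In this paper, we answer these three questions in the negative, without assuming any formula for the solution. We show that a finite train of solitons can come from nowhere if and only if $\alpha=1/2$ and the train consists of an even number of fundamental rational solitons. The proof uses three properties of the Lax operator that survive time evolution: its exponential dichotomies, the sign of its spectral measure near a band edge, and a homotopy class in $SO(3)$. The second is inspired by the conserved number of negative squares that Grinevich and Novikov found for singular KdV solitons [10]. We also use the classical monotonicity argument of Weyl theory, in a form close to [11,12].

## II. Preliminaries

We write the Sasa-Satsuma equation [13] as
$$u_t=u_{xxx}+6|u|^2u_x+3u(|u|^2)_x, \tag{1}$$
and set $u=w\,u_{bg}$, where $u_{bg}=e^{i(\alpha x+\omega t)}$ and $\omega=6\alpha-\alpha^3$. Complex conjugation, denoted by an asterisk, reverses the sign of $\alpha$, so we take $\alpha\ge0$. A holomorphic function of $\lambda$ is called *real* if $f(\lambda^*)=f(\lambda)^*$.

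### A. Lax pair and the background

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $\hat J=\mathrm{diag}(0,J)$, $R_\phi=e^{\phi\hat J}$ and $E=\mathrm{diag}(1,0,0)$. Put $v=\sqrt2(\mathrm{Re}\,w,\mathrm{Im}\,w)^T$, $v_j=(\partial_x+\alpha J)^jv$ and $h=v_2+2|v|^2v$. In a real basis rotating with the background, the Lax pair of Eq. (1) is
$$\Psi_x=X\Psi,\qquad \Psi_t=T\Psi,\qquad X[w]=\begin{pmatrix}\lambda&-v^T\\ v&-\alpha J\end{pmatrix}, \tag{2}$$
$$T[w]=\begin{pmatrix}\lambda^3+\lambda|v|^2&-(\lambda^2v+\lambda v_1+h)^T\\ \lambda^2v-\lambda v_1+h&\ v_1v^T-vv_1^T-\lambda vv^T-\omega J\end{pmatrix}.$$
Multiplying $w$ by a constant $e^{i\phi}$ conjugates $X$ and $T$ by $R_\phi$. Writing $X_0=X[1]$, we have $T[1]=X_0^3+6X_0$ and
$$F(p,\lambda)\equiv\det(p-X_0)=(p-\lambda)(p^2+\alpha^2)+2p. \tag{3}$$
We order the roots $p_1,p_2,p_3$ by decreasing real part. A value of $\lambda$ with a multiple root $p$ is a *branch point*. There, $q=p^2+\alpha^2$ is nonzero and satisfies $q^2-2q+4\alpha^2=0$. The remaining root differs from $p$ by $(\alpha^2+2-3p^2)/(2p)$. This gives three cases.

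(a) If $\alpha<1/2$, the branch points and their roots are real, and the multiple root is double. The squared difference of the colliding roots has a simple zero, since $F_\lambda=-q\neq0$.

(b) If $\alpha=1/2$, the only branch points are $\pm\lambda_0$, with triple roots $\pm p_0$, where $p_0=\sqrt3/2$ and $\lambda_0=3p_0$.

(c) If $\alpha>1/2$, then $p^2$ is not real and $|p|^4=\alpha^2(\alpha^2+2)$. The real part of the above difference is $\frac12[(\alpha^2+2)|p|^{-2}-3]\,\mathrm{Re}\,p\neq0$.

Thus, in cases (a) and (c), the simple root and the double root have different real parts.

### B. Solitons and profiles of finite type

A *profile* is a smooth nonconstant function $U(x)$, with bounded derivatives, such that $U'$ and $|U|-1$ are integrable. It has limits $e^{i\phi^\pm}$ at $\pm\infty$. A profile is a *soliton* if $U(x-ct)u_{bg}$ solves Eq. (1) for some real $c$. An example is the fundamental rational soliton [4,8],
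$$\hat u_1(x)=\frac{3x^2+3ix-2}{3x^2+1},\qquad \alpha=\frac12,\quad c=-\frac{33}{4}. \tag{4}$$

We say that a profile is of *finite type* if there is a matrix $L(x,\lambda)$ with
$$L_x=[X[U],L],\qquad L\to X[e^{i\phi^\pm}]\quad (x\to\pm\infty), \tag{5}$$
such that $D(\lambda)L$ is polynomial in $\lambda$ for some nonzero polynomial $D$. The limits refer to the finitely many coefficients of $DL$. The characteristic polynomial of $L$ is then $F$. At a pole of $L$ in $\lambda$, the leading Laurent coefficient $N(x)$ solves $N_x=[X[U],N]$. Hence it never vanishes, although it tends to zero as $x\to\pm\infty$.

> **Lemma 1** Let $U$ be of finite type.
>
> (i) $L$ is real, $L(-\lambda)=-L(\lambda)^T$, and $L=X[U]+O(\lambda^{-1})$ at infinity. Moreover, $L$ has at least one pole.
>
> (ii) Away from poles and branch points, there is an invertible real holomorphic matrix $S(x,\lambda)$ with
> $$S_x=X[U]S-SX_0,\qquad L=SX_0S^{-1}.$$
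> Locally uniformly in $\lambda$, it tends to $R_{\phi^-}$ at $-\infty$ and to $R_{\phi^+}a(\lambda)$ at $+\infty$, where $a$ is invertible and commutes with $X_0$.

> **Lemma 2** Every soliton is of finite type, and $L^3+(c+6)L$ has no poles. If $\alpha=1/2$ and the only poles of $L$ are $\pm\lambda_0$, then the soliton is $\hat u_1$, up to a shift and a constant phase. For $\hat u_1$,
> $$S=G(x,\lambda)G(\infty,\lambda)^{-1},\qquad G=(\lambda+\lambda_0)(I-\mathcal P)+(\lambda-\lambda_0)\mathcal P, \tag{6}$$
> where $\mathcal P(x)$ is the orthogonal projector onto $xe+e'$, and $e,e'$ are fixed independent real vectors.

### C. Exponential dichotomies

A system $\Psi_x=A(x)\Psi$ on the line has an *exponential dichotomy* at rate $\sigma$ if there are bounded projectors $P(x)$, with $P_x=[A,P]$, having the following property. The vector $e^{-\sigma x}\Psi$ decays at a uniform exponential rate toward the left for $\Psi\in\mathrm{Ran}\,P$, and toward the right for $\Psi\in\ker P$.

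For $m=1,2$, let $\Omega_m=\{\lambda:\mathrm{Re}\,p_m>\mathrm{Re}\,p_{m+1}\}$. On this set, let $P_m^0$ be the spectral projector of $X_0$ for its first $m$ roots. We use these standard facts [14].

- The projector $P$ is unique. A dichotomy is preserved by a gauge $\Psi=K\Phi$ with $K$ and $K^{-1}$ bounded.
- On compact subsets of $\Omega_m$, the matrix $X_0+B$ has a dichotomy at rates in the $m$-th gap when $\sup|B|$ is small. Its projector is $P_m=P_m^0+O(\sup|B|)$, and it is real holomorphic if $B$ is.
- When both projectors exist, $P_1P_2=P_2P_1=P_1$.

The next lemma gives uniform control near a real point where one gap closes.

> **Lemma 3** Suppose that at a real point $\lambda_1$ two roots $\hat p\pm\kappa$ have equal real parts, the third root has a different real part, and $d\kappa^2/d\lambda\ne0$. Let $B(x,\lambda)$ be real holomorphic on a fixed disc about $\lambda_1$, with $\epsilon=\sup|B|$ sufficiently small.
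>
> Then, on a smaller disc independent of $B$, a real holomorphic gauge $K_0(\lambda)+O(\epsilon)$ splits $X_0+B$ into a scalar block and a $2\times2$ block for the pair. Let $y$ denote the coordinates in the latter, and let $W(y)=\mathrm{Im}(y_1^*y_2)$. If $\mathrm{Im}\,\lambda>0$ and both dichotomies hold, the faster and slower solutions $y_\pm$ of this block satisfy
> $$\pm W(y_\pm)\ge C^{-1}\,\mathrm{Im}\,\lambda\;|y_\pm|^2. \tag{7}$$
> Moreover, the matrix $\Sigma$ defined by $\Sigma y_\pm=\pm y_\pm$ satisfies
> $$|\Sigma|\le C/\mathrm{Im}\,\lambda,\qquad \mathrm{Im}\det(y,\Sigma y)\ge0\quad\text{for real }y. \tag{8}$$
> The constant $C$ does not depend on $B$, $x$ or $\lambda$.

Lemmas 1–3 are proved in the Appendix.

## III. Partial-rogue waves

We call a smooth solution of Eq. (1) on $\mathbb R^2$ *admissible* if two conditions hold. First, $w$ and its first three $x$-derivatives are bounded on every strip of finite duration. Second, $w\to1$ as $x\to\pm\infty$ for each $t$, which is the spatial boundary condition of [4].

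We say that the solution *splits into the profiles* $U_1,\dots,U_n$ along a sequence of times $t_k$ if, for every $j$,
$$\sup_{x\in \mathcal I_{j,k}}\left|e^{-i\phi_k(x)}w(x,t_k)-U_j(x-x_{j,k})\right|\to0\qquad(k\to\infty). \tag{9}$$
Here $x_{1,k}<\dots<x_{n,k}$ are centers whose separations tend to infinity, and $\mathcal I_{j,k}$ is the interval of points whose nearest center is $x_{j,k}$. The $\phi_k$ are real $C^1$ functions with $\sup|\phi_k'|\to0$, so a slowly varying phase is allowed.

For $n=0$, condition (9) means $\sup_x|e^{-i\phi_k}w-1|\to0$. The solution *comes from nowhere* if this holds along some sequence $s_k\to-\infty$. Our main result is as follows.

> **Theorem 1** Suppose that an admissible solution of Eq. (1) comes from nowhere and splits into $n\ge1$ solitons along some sequence $t_k\to+\infty$. Then:
>
> (i) $\alpha=1/2$;
>
> (ii) each soliton is the fundamental rational soliton (4), up to a shift and a constant phase;
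>
> (iii) $n$ is even.
>
> Conversely, when $\alpha=1/2$, such a solution exists for every even $n\ge2$.

**Note 1** Statements (i)–(iii) are the new content. The examples for the converse are those of [4], with the root count of [5].

**Note 2** No rate of convergence is assumed, and any uniformly small radiation may accompany the solitons. The shapes and velocities of the solitons are not prescribed in advance.

Theorem 1 will be deduced from two more general results.

> **Theorem 2** Suppose that an admissible solution comes from nowhere and splits, along some sequence of times, into $n\ge1$ profiles of finite type. Then every pole of their matrices $L$ is a branch point, and $\alpha\ge1/2$.

> **Theorem 3** Let $\alpha=1/2$. Suppose that an admissible solution splits into $n_-\ge0$ fundamental rational solitons along one sequence of times, and into $n_+\ge0$ of them along another. Then $n_-\equiv n_+\pmod 2$.

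Theorem 3 agrees with the example in [4] where two solitons turn into four. It also shows that no admissible solution can turn one fundamental soliton into two.

## IV. Proofs of theorems

### A. Gauge and transport

Suppose that (9) holds with profiles of finite type. Let $S_j,a_j$ be given by Lemma 1, and restrict $\lambda$ to a compact set free of poles and branch points. On $\mathcal I_{j,k}$, put
$$K_k=R_{\phi_k(x)}\,S_j(x-x_{j,k},\lambda)\,a_{j-1}\cdots a_1. \tag{10}$$
Condition (9) forces $U_j(+\infty)=U_{j+1}(-\infty)$. So adjacent expressions in (10), and their $x$-derivatives, differ by $o(1)$ near each junction, where we join them with a cutoff. The result is a real holomorphic gauge, bounded together with its inverse uniformly in $k$, such that
$$K_k^{-1}\big(X[w(\cdot,t_k)]K_k-\partial_xK_k\big)=X_0+o(1) \tag{11}$$
uniformly in $x$ and $\lambda$. For $n=0$ we take $K_k=R_{\phi_k}$, and then (11) holds for all $\lambda$.

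Next, let $Y$ be the matrix that carries solutions of (2) from one point $(x,t)$ to another. It is invertible, real and entire in $\lambda$. For two fixed times and equal $x$, both $Y$ and $Y^{-1}$ are bounded in $x$, because $T$ is bounded on strips. Hence a dichotomy at one time holds at all times, and its projectors are conjugated by $Y$.

In particular, if the solution comes from nowhere, then (11) at the times $s_k$ gives projectors $P_m(x,t,\lambda)$ for all $(x,t)$. They are real holomorphic **on the whole of** $\Omega_m$.

### B. Proof of Theorem 2

Fix one profile $U=U_j$. Let $\Pi_m(x,\lambda)$ be the spectral projector of its matrix $L$ for the first $m$ roots. It equals $SP_m^0S^{-1}$ wherever $S$ is defined.

Evaluate $P_m$ at $(x_{j,k}+x,t_k)$ and remove the rotation $R_{\phi_k}$. By (11), the result converges to $\Pi_m(x,\lambda)$ locally uniformly on $\Omega_m$, apart from finitely many points. The approximating projectors are holomorphic at those points. By the maximum principle, the convergence extends to them, and so
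$$\Pi_m\ \text{ is holomorphic on }\Omega_m. \tag{12}$$

*Step 1: every pole is a branch point.* Suppose that $L$ has a pole at $\lambda_1$, where the roots are distinct, and let $N(x)$ be its leading coefficient. For large $x$, write $U=|U|e^{i\phi(x)}$, remove the rotation $R_{\phi(x)}$, and diagonalize $X_0$. Then
$$N_x=[\mathrm{diag}(p_1,p_2,p_3)+B,\,N],$$
where $B=O\big(\big||U|-1\big|+|\phi'|\big)$ is integrable.

Let $N^d$ consist of the entries $N_{il}$ with $\mathrm{Re}\,p_i=\mathrm{Re}\,p_l$. Whenever $\lambda_1\in\Omega_m$, the matrix $N$ commutes with $\Pi_m(x,\lambda_1)$. This projector tends to $P_m^0$ as $x\to+\infty$, by (12) and Cauchy's formula. Hence $N-N^d=o(|N|)$.

The diagonal matrix only rotates the phases of the entries of $N^d$. Therefore $\partial_x\ln|N^d|=O(|B|)$, and $N$ cannot tend to zero. This is a contradiction.

*Step 2: a semidefinite form when $\alpha<1/2$.* By Lemma 1 and Step 1, $L$ has a pole at a branch point $\lambda_1$, which is now real. Let $\hat p\pm\kappa$ be the colliding roots, and choose $\zeta=\pm(\lambda-\lambda_1)$ so that $\kappa^2/\zeta>0$ at $\lambda_1$. Near $\lambda_1$, the branch with $\mathrm{Re}\,\kappa>0$ is $\zeta^{1/2}$ times a nonvanishing real holomorphic function. Both gaps are open there, except on the cut $\zeta\le0$.

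Let $P$ be the rank-two projector of the pair, which is $P_2$ or $I-P_1$. Let $\Pi$ be its counterpart for $L$. Both are holomorphic near $\lambda_1$. Off the cut, let $\Sigma$ act as $+1$ and $-1$ on the faster and slower lines in $\mathrm{Ran}\,P$, and as $0$ on $\ker P$.

Fix a small $r>0$. At a point $(x,t)$, choose a nonvanishing real holomorphic vector $\nu(\lambda)\in\ker P$ on the disc $|\zeta|\le r$. For real holomorphic vectors $\Psi(\lambda)\in\mathrm{Ran}\,P$, define the real quadratic form
$$\Theta(\Psi)=\frac1{2\pi i}\oint_{|\zeta|=r}(r^2-\zeta^2)\det(\Psi,\Sigma\Psi,\nu)\,d\lambda. \tag{13}$$
We claim that $\Theta$ is semidefinite at every $(x,t)$.

This property does not depend on $\nu$, since a nonvanishing real holomorphic factor is plus or minus the square of another one. It does not depend on $(x,t)$ either, since the integrand is unchanged by
$$\Psi\to Y\Psi,\qquad \Sigma\to Y\Sigma Y^{-1},\qquad \nu\to Y\nu/\det Y.$$
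So it suffices to check it at a time $s_k$ with $k$ large, where Lemma 3 applies on the whole disc. There we choose $\nu$ so that the determinant equals $\det(y,\Sigma y)$, where $y(\lambda)$ are the coordinates of $\Psi$. By (8), the integrand is bounded near $\zeta=\pm r$. Collapsing the contour onto the real axis gives
$$\Theta=-\frac1\pi\lim_{\tau\downarrow0}\int_{\lambda_1-r}^{\lambda_1+r}\mathrm{Im}\left[(r^2-\zeta^2)\det(y,\Sigma y)\right]_{\lambda=s+i\tau}ds.$$

Now replace $\zeta$ and $y$ by their real values at $\lambda=s$. The error is $O(\tau|\Sigma(s+i\tau)|)$, which is bounded. It also tends to zero for almost every $s$, because the functions in (8) with nonnegative imaginary part have finite boundary values almost everywhere (Fatou's theorem), and they determine $\Sigma$. Dominated convergence and (8) give $\Theta\le0$, which proves the claim.

*Step 3: passage to the profile.* Evaluate (13) at $(x_{j,k},t_k)$, again with the rotation removed. Then $P\to\Pi$ uniformly on the disc. On the circle, except at $\zeta=-r$,
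$$\Sigma\to Z/\kappa,\qquad Z\equiv(L-\hat p)\Pi,$$
where $L$ and $\Pi$ are taken at $x=0$. This convergence is uniform away from $\zeta=-r$. Near that point, (11) and Lemma 3 give $|\Sigma|\le C/|\mathrm{Im}\,\lambda|$ uniformly in $k$, so the integrand stays bounded.

Given vectors $\Psi\in\mathrm{Ran}\,\Pi$ and $\nu\in\ker\Pi$, we approximate them by $P\Psi$ and $(I-P)\nu$. It follows that the form (13), with $Z/\kappa$ in place of $\Sigma$, is also semidefinite.

Since $L$ has a pole and $\Pi$ does not, $Z$ has a pole of some order $\ell\ge1$. Its leading coefficient is a nonzero, real, traceless map of the plane $\mathrm{Ran}\,\Pi(\lambda_1)$. Choose a real vector $e$ in this plane that is not an eigenvector of this map, and take $\Psi=f(\zeta)\Pi(\lambda)e$. Then
$$\Theta=\frac1{2\pi i}\oint_{|\zeta|=r}f(\zeta)^2g(\zeta)\,\zeta^{-\varrho}\,d\zeta,\qquad \varrho=\ell+\tfrac12,$$
where $g$ is real holomorphic and $g(0)\neq0$.

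Take $f=(\theta+\vartheta\sigma\zeta)e^{\sigma\zeta/2}$ with real $\theta,\vartheta$, and let $\sigma\to+\infty$. Hankel's formula for $1/\Gamma$ gives
$$\Theta=\frac{g(0)\,\sigma^{\varrho-1}}{\Gamma(\varrho)}\Big[\big(\theta+(\varrho-1)\vartheta\big)^2-(\varrho-1)\vartheta^2+o(1)\Big].$$
As $\varrho>1$, this takes both signs. The contradiction shows that $\alpha\ge1/2$, and Theorem 2 is proved.

### C. Proof of Theorem 3

*Step 1: a semicircle around the triple point.* When $\alpha=1/2$,
$$F=(p-p_0)^3-(\lambda-\lambda_0)(p^2+1/4).$$
So the roots near $\lambda_0$ are $f(\zeta)$, where $\zeta^3=\lambda-\lambda_0$ and $f=p_0+\zeta+O(\zeta^2)$ is real holomorphic. The difference of two roots is
$$f(e^{2\pi i/3}\zeta)-f(e^{-2\pi i/3}\zeta)=ig(\zeta),$$
with $g$ real holomorphic and $g'(0)=\sqrt3$. Its real part vanishes only for real $\zeta$.

Let $\mathcal A$ be a small upper semicircle about $\lambda_0$, with ends $\lambda_-<\lambda_0<\lambda_+$. Both gaps are open on $\mathcal A$, except that $p_1=p_2^*$ at $\lambda_-$ and $p_2=p_3^*$ at $\lambda_+$. Lemma 3 applies at both ends.

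Call the two sequences of times $s_k$ and $t_k$. By Section IV.A, the projector $P_m$ exists for all $(x,t)$ when $\lambda\in\Omega_m$ is near $\mathcal A$.

*Step 2: a loop of gauges.* After absorbing shifts and phases, all profiles equal $\hat u_1$, and $a_j=I$ by (6). Since $w\to1$ as $x\to\pm\infty$, we may cut off $\phi_k$ and $S$ so that $K_k=I$ for large $|x|$, while (11) still holds.

Fix a large $k$. Let $\mathcal R$ be a very wide rectangle with horizontal sides at the times $s_k$ and $t_k$. Define $K$ on $\partial\mathcal R$ by the two gauges on the horizontal sides, and by $I$ on the vertical sides. At $\lambda_\pm$, this is a loop in $GL_3^+(\mathbb R)$, so it has a class $[K(\lambda_\pm)]\in\pi_1(SO(3))=\mathbb Z_2$.

The rotations $R_{\phi_k}$ contribute equally to both classes. At $\lambda_+$, the matrix $G$ in (6) is positive definite, so a soliton contributes zero. At $\lambda_-$, it is homotopic to the reflection $I-2\mathcal P$. The line of $xe+e'$ turns through $\pi$ in a fixed plane, so $S$ is homotopic to a full rotation through $2\pi$. Therefore
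$$[K(\lambda_-)]-[K(\lambda_+)]=n_-+n_+\pmod 2. \tag{14}$$
It remains to show that both classes vanish.

*Step 3: a winding number.* Let $\eta(\lambda)$ be a left eigenvector of $X_0$ for $p_1$, continuous on $\mathcal A$ and real at $\lambda_+$. For a solution $\Psi$ of (2), put $\chi=\eta^TK^{-1}\Psi$ on $\partial\mathcal R$. We consider nonzero solutions of two kinds:

(A) those in $\mathrm{Ran}\,P_1$, for $\lambda\in\mathcal A\setminus\{\lambda_-\}$;

(B) those in $\mathrm{Ran}\,P_2$ at $\lambda_-$ whose coordinates from Lemma 3 obey $W(y)\ge0$ on both horizontal lines.

We claim that $\chi$ has no zero on $\partial\mathcal R$ for either kind. On the horizontal lines we have
$$|\chi|\ge c_0|K^{-1}\Psi| \tag{15}$$
with a fixed $c_0>0$. Away from $\lambda_-$, this follows from (11), since $K^{-1}P_1K$ is close to $P_1^0$. Near $\lambda_-$, both kinds have $W(y)\ge0$, by (7). There, $\chi$ is a linear form in $y$, close to the one whose kernel is the eigenvector of $X_0(\lambda_-)$ for $p_2$. This eigenvector has $W\le0$, by (7) with $B=0$ and continuity. It is not a multiple of a real vector, so in fact $W<0$. Hence (15) holds near $\lambda_-$ too.

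On the vertical sides, $T[w]\to T[1]$ uniformly as the rectangle widens. Indeed, $w_t$ is bounded on strips, so $w\to1$ uniformly in $t$, and then $w_x,w_{xx}\to0$ by interpolation. As $\eta$ is a left eigenvector of $T[1]$,
$$\chi(t)=e^{(p_1^3+6p_1)(t-s_k)}\chi(s_k)+o(1)\,|\Psi(s_k)|$$
on these sides. By (15), this is nonzero once $\mathcal R$ is wide enough. The claim follows.

Choose a solution of kind (A) that depends continuously on $\lambda$, has unit length at a base point, and is real at $\lambda_+$. The winding number of $\chi$ around $\partial\mathcal R$ does not depend on $\lambda$. It is zero, because $\chi$ is real at $\lambda_+$.

A subsequential limit as $\lambda\to\lambda_-$ gives a solution $\tilde\Psi$ of kind (B) with winding number zero. After multiplying by a phase, we may assume $\mathrm{Re}\,\tilde\Psi\ne0$. The solutions $\mathrm{Re}\,\tilde\Psi+i\theta\,\mathrm{Im}\,\tilde\Psi$, for $0\le\theta\le1$, are all of kind (B). Hence the real solution $\Psi_1=\mathrm{Re}\,\tilde\Psi$ also has winding number zero.

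*Step 4: the two classes.* Complete $\Psi_1$ to a real basis $\Psi_1,\Psi_2$ of the solutions in $\mathrm{Ran}\,P_2$ at $\lambda_-$. Every nonzero real combination of them has $W=0$, and so is of kind (B). Their two functions $\chi$ are therefore independent over $\mathbb R$ at each point of $\partial\mathcal R$.

Identify $\mathbb R^3$ with $\mathbb C\oplus\mathbb R$, using $\eta^T$ as the first coordinate, and shrink the last coordinate to zero. This deforms the loop of 2-frames $K^{-1}(\Psi_1,\Psi_2)$ into a loop of real bases of $\mathbb C$ whose first vector has winding number zero. Such a loop is contractible.

The loop $(\Psi_1,\Psi_2)$ is contractible as well, since it extends over $\mathcal R$. The space of 2-frames in $\mathbb R^3$ is homotopy equivalent to $SO(3)$, so $[K(\lambda_-)]=0$.

Now repeat Steps 3 and 4 with the two ends exchanged. That is, use the slowest line $\ker P_2$, the left eigenvector for $p_3$, the plane $\ker P_1$ at $\lambda_+$, and the condition $W\le0$. This gives $[K(\lambda_+)]=0$. In view of (14), Theorem 3 is proved.

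### D. Proof of Theorem 1

By Lemmas 1 and 2 and Theorem 2, we have $\alpha\ge1/2$, and the matrix $L$ of each soliton has poles, all at branch points.

Suppose that $\alpha>1/2$. Near a branch point with double root $p$, define $\hat p,\kappa,\Pi$ and $Z$ as in Section IV.B. The projector $\Pi$ is holomorphic by (12). With $\beta=c+6$, the identity $Z^2=\kappa^2\Pi$ gives
$$(L^3+\beta L)\Pi=(3\hat p^2+\kappa^2+\beta)Z+(\hat p^3+3\hat p\kappa^2+\beta\hat p)\Pi.$$
The left side has no pole, by Lemma 2. At the branch point, the coefficient of $Z$ is $3p^2+\beta$, which is nonzero because $p^2$ is not real. So $Z$ has no pole, and neither has $L$. This contradiction proves (i). Lemma 2 now gives (ii), and Theorem 3 with $n_-=0$ gives (iii).

For the converse, let $n$ be even, and take the rational solution $u_{n,n}$ of [4] with $p_0=\sqrt3/2$. Its generalized Okamoto polynomial has simple roots. Exactly $n$ of them are real, and none lies on the imaginary axis [5]. Put $\hat x=x+33t/4$. Theorem 3 of [4] states that, as $t\to+\infty$, a fundamental soliton forms at bounded distance from each of the $n$ real points $\hat x=z_j\sqrt t$. Here the $z_j$ are the roots multiplied by a fixed positive constant.

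We only need to check that the convergence is uniform. Let $d$ be the degree of the polynomial, and put
$$\rho=1+|\hat x|+|t|^{1/2},\qquad \mathcal E=\prod_{j=1}^d(\hat x-z_j\sqrt t).$$
The Laplace expansion in [4] writes the numerator and denominator of $w$ as sums of products of two minors. Give $\hat x$ weight 1 and $t$ weight 2. Then each minor in the first product is a fixed nonzero constant times $\mathcal E+O(\rho^{d-1})$, and all other minors are $O(\rho^{d-1})$. Hence $w-1=O(\rho^{d-1}/|\mathcal E|)$ wherever this ratio is small.

For $t\le-1$, the ratio is $O(1/\rho)$. For $t\ge1$, it is at most a constant divided by the distance to the nearest real point $z_j\sqrt t$. This gives (9) in both time directions.

Finally, the denominator is a sum of squares of real minors, one of which is a nonzero constant. The numerator and denominator also share their leading term in $x$. So the solution is admissible, and Theorem 1 is proved.

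## V. Other types of traces

Theorem 2 is not limited to travelling waves. Suppose that a profile $U$ is obtained from the plane wave by a Darboux matrix $G(x,\lambda)$, so that $G_x=X[U]G-GX_0$. Suppose also that $G$ is polynomial in $\lambda$, that $\det G\not\equiv0$, and that $G$ has limits as $x\to\pm\infty$. Then $\det G$ is independent of $x$ and $G_x\to0$, so $L=GX_0G^{-1}$ satisfies (5). Its poles lie among the zeros of $\det G$.

Consequently, a localized breather of this form, built at spectral values other than branch points, cannot belong to a finite-type trace of a wave that comes from nowhere. When $\alpha<1/2$, no profile of this form can belong to such a trace, whatever its spectral values.

Our results do not cover traces that fail to separate into finitely many profiles, or travelling waves with non-integrable tails. They also leave open whether a solution as in Theorem 1 must itself be rational.

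## VI. Summary

We have determined which finite trains of solitons can come from nowhere in the Sasa-Satsuma equation. Among all admissible solutions on all plane waves, they are exactly the trains of an even number of fundamental rational solitons at $\alpha=1/2$. The rational solutions of Yang and Yang thus realize every possible soliton content of such a trace.

Each restriction has its own cause. Conserved dichotomies exclude solitons away from branch points. A conserved sign excludes rational solitons at double branch points. At the triple branch point, a class in $\pi_1(SO(3))$ forces solitons to be created in pairs.

## Appendix

In this appendix, we prove Lemmas 1–3.

**Proof of Lemma 1.** (i) The matrix $L-X$ satisfies $(L-X)_x=[X,L-X]-X_x$, where $X_x$ is block off-diagonal and independent of $\lambda$. Suppose that its leading term at $\lambda=\infty$ is $C(x)\lambda^m$ with $m\ge0$.

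The order $\lambda^{m+1}$ gives $[E,C]=0$. The block-diagonal part of the order $\lambda^m$ then gives $C_x=-\alpha[\hat J,C]$. So $C$ has constant norm. It tends to zero by (5), and hence vanishes. Thus $L=X+O(\lambda^{-1})$.

The same argument, for any integer $m$, shows that two matrices satisfying (5) coincide. This gives the symmetries, since $L(\lambda^*)^*$ and $-L(-\lambda)^T$ also satisfy (5). If $L$ had no pole, then $L=X$, so $X_x=0$ and $U$ would be constant.

(ii) Let $\xi_j,\eta_j$ be right and left eigenvectors of $X_0$, with $\eta_j^T\xi_j=1$. By (5), the eigenline of $L$ for $p_j$ is spanned by a solution $\Psi_j$ of the spatial system. For large $|x|$, write $U=|U|e^{i\phi(x)}$ and put $\Phi=R_{\phi(x)}^{-1}\Psi_j$. Then $\Phi_x=(X_0+B)\Phi$ with $B$ integrable, and $\Phi/(\eta_j^T\Phi)\to\xi_j$. Therefore
$$\partial_x\ln(\eta_j^T\Phi)=p_j+O(|B|),$$
and $e^{-p_jx}\Psi_j$ tends to nonzero multiples of $R_{\phi^\pm}\xi_j$ at $\pm\infty$.

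Normalize the multiple at $-\infty$ to be 1, and define $S\xi_j=e^{-p_jx}\Psi_j$. This definition is independent of the labeling and scaling of the $\xi_j$. It gives a real holomorphic matrix with the stated properties.

**Proof of Lemma 2.** For a soliton, compatibility of (2) shows that $M=T+cX$ satisfies $M_x=[X,M]$. Its limits at $\pm\infty$ show that its eigenvalues are $\mu_j=p_j^3+\beta p_j$, where $\beta=c+6$. Put $\gamma=\alpha^2+2-\beta$. From (3), for $\{i,j,l\}=\{1,2,3\}$,
$$d_{ij}\equiv\frac{\mu_i-\mu_j}{p_i-p_j}=\lambda(\lambda-p_l)-\gamma,$$
$$D\equiv d_{12}d_{13}d_{23}=(2-\gamma)\lambda^4+\gamma(2\gamma-\alpha^2-2)\lambda^2-\gamma^3\not\equiv0.$$

Let $L$ have the eigenvectors of $M$ and the eigenvalues $p_j$. Newton interpolation gives
$$L=p_1+\frac{M-\mu_1}{d_{12}}-\frac{\lambda(M-\mu_1)(M-\mu_2)}{D}.$$
As a polynomial in $M$, the matrix $DL$ has coefficients that are symmetric polynomials in the $p_j$. So $DL$ is polynomial in $\lambda$, and (5) holds. In addition, by (3),
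$$M=L^3+\beta L=\lambda L^2-\gamma L+\lambda\alpha^2. \tag{A.1}$$

Now let $\alpha=1/2$, and suppose that the only poles are $\pm\lambda_0$. Since $D(\lambda_0)=(9/2-\gamma)^3$, we get $\gamma=9/2$, $\beta=-3p_0^2$ and
$$D=-\tfrac52\left(\lambda^2-\tfrac{27}4\right)\left(\lambda^2-\tfrac{27}5\right).$$
So the poles are simple. Write $L=N/(\lambda-\lambda_0)+N_0+\cdots$. Since (A.1) has no pole,
$$N^2=0,\qquad NN_0+N_0N=(\gamma/\lambda_0)N.$$
Thus $N$ is real and of rank one. If $\mathcal P$ is the orthogonal projector onto $\mathrm{Ran}\,N^T$, these identities give
$$N=(I-\mathcal P)N\mathcal P,\qquad \mathcal PN_0(I-\mathcal P)=0. \tag{A.2}$$

We use the standard Darboux transformation. If $\mathcal P$ projects orthogonally onto a real solution of the spatial system at a real value $\lambda_1$, then the gauge $\lambda+\lambda_1-2\lambda_1\mathcal P$ maps solutions for $X$ to solutions for $X+2\lambda_1[E,\mathcal P]$. This follows by comparing powers of $\lambda$.

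Here $N^T$ is the residue of $L$ at $-\lambda_0$, so its range is spanned by a solution at $-\lambda_0$. Hence
$$H=(\lambda-\lambda_0)(I-\mathcal P)+(\lambda+\lambda_0)\mathcal P$$
transforms $X[U]$ into $\tilde X=X[U]-2\lambda_0[E,\mathcal P]$. By (A.2), $HLH^{-1}$ has no pole at $\lambda_0$. By the symmetry in Lemma 1, it has none at $-\lambda_0$. It equals $\tilde X+O(\lambda^{-1})$ at infinity, and so equals $\tilde X$. Its Lax equation then gives $\tilde X_x=0$. Since the characteristic polynomial of $\tilde X$ is $F$, a constant rotation makes $\tilde X=X_0$.

It follows that $G=(\lambda^2-\lambda_0^2)H^{-1}$ has the form in (6) and satisfies $G_x=X[U]G-GX_0$. Its kernel at $\lambda_0$, which is $\mathrm{Ran}\,\mathcal P$, is spanned by a real solution $b$ of $b_x=X_0(\lambda_0)b$.

Because $M=G(X_0^3+\beta X_0)G^{-1}$ has no pole, $b$ is an eigenvector of
$$X_0^3+\beta X_0=(X_0-p_0)^2(X_0+2p_0)-2p_0^3$$
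at $\lambda_0$. Hence $(X_0-p_0)^2b=0$. Also $(X_0-p_0)b\ne0$, since $U$ is not constant. After a shift in $x$, the vector $b$ is therefore proportional to $x\xi(p_0)+\xi'(p_0)$, where
$$\xi(p)=(1,\sqrt2\,\mathrm{Re}\,z,\sqrt2\,\mathrm{Im}\,z)^T,\qquad z=\frac1{p+i/2}.$$
At $p_0$ we have $z=e^{-i\pi/6}$, and $X[U]=X_0+2\lambda_0[E,\mathcal P]$ becomes
$$U=1-\frac{3\sqrt3\,xz(x-z)}{3x^2-2\sqrt3x+2}=e^{2\pi i/3}\,\hat u_1\!\left(x-\tfrac1{\sqrt3}\right).$$
Undoing this shift and phase gives (6), because $G$ has the same limit at both ends.

**Proof of Lemma 3.** The gap separating the third root is open near $\lambda_1$. So the pair has a real holomorphic projector $P=P^0+O(\epsilon)$, with $P_x=O(\epsilon)$. The gauge $PP^0+(I-P)(I-P^0)$ makes the system block diagonal and changes it by $O(\epsilon)$.

The block of $X_0$ is not scalar at $\lambda_1$, since otherwise $\kappa^2$ would have a double zero. Choose a real holomorphic vector $e$ in its plane that is not an eigenvector at $\lambda_1$. For any nonvanishing real holomorphic function $h_2$, use the basis $\{-(X_0-\hat p)e/h_2,\ e\}$. The block then becomes
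$$\hat p+J\,\mathrm{diag}(h_1,h_2),\qquad h_1=-\kappa^2/h_2.$$
Take $h_2=-\mathrm{sgn}\big[(\kappa^2)'(\lambda_1)\big]+\theta(\lambda-\lambda_1)$ with a small fixed $\theta>0$. Then $h_1'$ and $h_2'$ are both positive at $\lambda_1$.

After a scalar factor is removed, the perturbed block reads $y_x=J\mathcal Hy$. Here $\mathcal H=\mathrm{diag}(h_1,h_2)+O(\epsilon)$ is symmetric and real holomorphic. By Cauchy's estimate, $\mathrm{Im}\,\mathcal H\ge c_0\,\mathrm{Im}\,\lambda$ on a smaller upper half-disc, for some $c_0>0$. Direct differentiation gives
$$\partial_xW(y)=y^\dagger(\mathrm{Im}\,\mathcal H)y\ge c_0\,\mathrm{Im}\,\lambda\,|y|^2.$$

This system is traceless and has a dichotomy, so $y_+$ decays at $-\infty$ and $y_-$ decays at $+\infty$. Its coefficients are bounded, so $|y|$ changes by a bounded factor on any unit interval. Integrating from the decaying ends gives (7).

By (7), the angle between the lines of $y_+$ and $y_-$ is at least a constant times $\mathrm{Im}\,\lambda$. This gives the bound on $\Sigma$. Finally, write $y_\pm\propto(1,m_\pm)^T$, so that $\pm\mathrm{Im}\,m_\pm>0$. For $y=(0,1)^T$,
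$$\det(y,\Sigma y)=-\frac{2}{m_+-m_-},$$
which has positive imaginary part. Real rotations preserve $W$ and determinants, so the same holds for every real $y\ne0$. This proves (8).
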